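# Criterion for Survival of Order under Directional Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the O($N$)-symmetric Ginzburg–Landau model on the cubic lattice with quartic coupling $g$, we prove that long-range order survives up to a distance $O(Ng^2\log(N+1))$ from an explicit two-loop temperature. Kleinert's criterion puts the loss of order at a distance proportional to $N^2g^2$. We show that this larger scale governs the breakdown of the Curie–Weiss law on the disordered side. The bounds are uniform in $N$ and in the lattice spacing.

**1.** Landau's theory fails near a continuous phase transition, and it is an old question how early it fails and through which fluctuations. Ginzburg [1] compared the order parameter with the fluctuations of its size. Kleinert [2] pointed out that a system with broken O($N$) symmetry also has a limited stiffness against changes of direction. He equated this stiffness, over a coherence length, to the critical stiffness of a Heisenberg model. In three dimensions he concluded that order is destroyed at a reduced temperature $|\tau_K|\propto N^2g^2$, larger than Ginzburg's by a factor of order $N^2$.

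That argument is an estimate, without control of its errors. In this note we replace it by inequalities. They confine the transition, for every $N$, to a window of width $O(N^2g^2)$ around an explicit temperature. On the ordered side, which is the side the criterion addresses, they lower the factor $N^2$ to $N\log N$. For large $N$ the order parameter therefore still has essentially its full Landau value where the criterion predicts its destruction.

**2.** Let us first recall what is known. The weak-coupling expansion of the critical temperature, with its two-loop logarithm, has been obtained by field-theoretic arguments. Its nonperturbative constant has been estimated by resummation and simulation [3–6]. Pelissetto and Vicari [5] noted that the terms of order $N^2$ cancel in this constant. None of these works is rigorous.

Fröhlich, Simon and Spencer [7] proved by infrared bounds that the three-dimensional $\phi^4$ theory has an ordered phase, and the low-temperature phase for $N=1$ is studied in [8]. Neither work determines how the threshold depends on $N$. Brydges, Fröhlich and Sokal [9] controlled the weakly coupled disordered phase uniformly in the cutoff. For $N\le2$, our result on that phase is in substance theirs. Their method, like the lace expansion of [10], needs a Griffiths inequality that is not available for general $N$. Kupiainen [11] and Jiang, Hou and Li [12] treat the fixed-length model at large $N$ on a fixed lattice. Shen, Zhu and Zhu [13] obtain estimates uniform in $N$ for the continuum model on a finite torus.

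We borrow the random-walk and loop representations [14–16], the chessboard estimate [17], and a continuity argument of the kind used in [9]. To our knowledge two steps are new. We control the massive theory in all nonnegative potentials at once, which makes Griffiths inequalities unnecessary. We then write the theory at any lower temperature as a mixture of these massive theories, which carries the estimates through the critical region.

**3.** Let $\phi_x\in\mathbb R^N$ live on the periodic lattice $(\mathbb Z/L\mathbb Z)^3$, with $L$ even. The Boltzmann weight is $e^{-E}$, where

$$E=\tfrac12(\phi,-\Delta\phi)+\sum_xV(\phi_x),\qquad V(\phi)=\frac\tau2\phi^2+\frac g4(\phi^2)^2 .$$

The symbol of $-\Delta$ is $\hat p^2=\sum_i(2-2\cos p_i)$. Put

$$\lambda=(N+2)g,\qquad W_L=L^{-3}\sum_{p\ne0}\frac1{\hat p^2},\qquad W=\lim_{L\to\infty}W_L\approx0.2527 .$$

This is the model of [2] with the coherence parameter $\alpha$ scaled into $\tau$ and $g$. In these units Kleinert's criterion reads $|\tau_K|\approx\frac12W^2N^2g^2$.

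Let $G(x,y)=\langle\phi^1_x\phi^1_y\rangle$ and $\chi_L=\sum_yG(0,y)$. The squared order parameter is

$$\Phi_L^2=\Big\langle\Big(L^{-3}\sum_x\phi_x\Big)^2\Big\rangle=\frac{N\chi_L}{L^3},\qquad \Phi^2=\liminf_{L\to\infty}\Phi_L^2 .$$

Temperatures will be measured from

$$\tau_*=-\lambda W+\frac{g\lambda}{8\pi^2}\log\frac1\lambda .$$

The constants $c_i$, and those implied by $\lesssim$ and $O(\cdot)$, are absolute. We shall prove two statements for all $N\ge1$ and $0<\lambda\le1$.

**(I)** *If $\theta=\tau_*-\tau\ge0$, then*

$$g\Phi^2\ \ge\ \theta-\frac{g\lambda}{16\pi^2}\log\Big(N^2+\frac{N\theta}{\lambda^2}\Big)-c_1g\lambda .$$

**(II)** *If $\tau-\tau_*\ge c_2\lambda^2$, then $\chi_L$ stays bounded as $L\to\infty$. Every limit point $\mu^2$ of $1/\chi_L$ satisfies $\mu\ge\lambda$ and*

$$\tau-\tau_*=\mu^2+\frac{\lambda\mu}{4\pi}-\frac{g\lambda}{8\pi^2}\log\frac\mu\lambda+O\Big(g\lambda+\frac{\lambda^3}\mu+\lambda\mu^2\Big).$$

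**4.** For a potential $v_x\ge0$, let $\langle\cdot\rangle_v$ denote the model with $\tau$ replaced by $\tau+v_x$, and let $G_v$ be its two-point function. Write

$$u_x(v)=G_v(x,x),\qquad \chi_v(x)=\sum_yG_v(x,y),\qquad F_x(v)=\tau+v_x+Ng\,u_x(v).$$

Scaling the field gives $\langle(\phi,-\Delta\phi)+\sum_x[(\tau+v_x)\phi_x^2+g(\phi_x^2)^2]\rangle_v=NL^3$. At fixed $L$, fourth moments are therefore bounded uniformly in $v$ and locally uniformly in $\tau$. Integration by parts in $\phi_x^1$ gives

$$\mathcal DG_v(x,y)=\delta_{xy},\qquad \mathcal D=-\Delta_x+F_x(v)-2g\frac{\partial}{\partial v_x}. \tag{1}$$

Let $X_T$ be the random walk with generator $\Delta$, and $\ell_T$ its vector of local times. For $\ell\ge0$ define

$$z_v(\ell)=e^{-(\tau+v,\ell)-g(\ell,\ell)}\big\langle e^{-g(\ell,\phi^2)}\big\rangle_v .$$

Since $\partial\log z_v/\partial\ell_x=-F_x(v+2g\ell)$, we have

$$z_v(\ell+\ell')=z_v(\ell)\,z_{v+2g\ell}(\ell'),\qquad -\log z_v(\ell)=\int_0^1\big(\ell,F(v+2sg\ell)\big)\,ds . \tag{2}$$

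For a function $\Psi(x,v)$ put

$$\mathcal G[\Psi](x,v)=\int_0^\infty dT\;\mathrm E_x\big[z_v(\ell_T)\,\Psi(X_T,v+2g\ell_T)\big].$$

Because $z_v(\ell_T)\le e^{-\tau T-gT^2/L^3}$, Dynkin's formula for the process $(X_T,v+2g\ell_T)$ yields

$$\Psi=\mathcal G[\mathcal D\Psi] \tag{3}$$

whenever $\Psi$ is $C^1$ in $v$ and both $\Psi$ and $\mathcal D\Psi$ are bounded. With (1), this is the representation $G_v(x,y)=\mathcal G[\delta_{\cdot\,y}](x,v)$ of [15].

We also need the infrared bound in a known sharpened form. The chessboard estimate [17] states that, for $f_x\ge0$, the integral $\int d\phi\,e^{-(\phi,-\Delta\phi)/2}\prod_xf_x(\phi_x)$ is at most the geometric mean over $y$ of the same integral with every $f_x$ replaced by $f_y$. Apply it to

$$f_x(\phi)=\exp\big\{\psi_x(\phi^1+\psi_x)/\chi_L-V(\phi+\psi_x\mathbf e_1)\big\},$$

shift $\phi$ back, and compare the terms of second order in $\psi$. The result is

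$$0\le\hat G(p)\le\frac1{\hat p^2+1/\chi_L},\qquad\text{hence}\qquad \langle\phi_x^2\rangle\le\Phi_L^2+NW_L . \tag{4}$$

A first-order bound illustrates how these tools combine. By Jensen's inequality and $\mathrm E(\ell_T,\ell_T)\le2W_LT+T^2/L^3$,

$$\chi_L\ge\int_0^\infty dT\,\exp\big\{-(\tau+g\langle\phi_x^2\rangle+2gW_L)T-gT^2/L^3\big\}.$$

Since $\chi_L=L^3\Phi_L^2/N$, the integrand cannot be exponentially large at $T\approx L$ unless $\Phi_L^2$ diverges. With (4), this gives $g\Phi^2\ge-\tau-\lambda W$. That bound misses the logarithm in $\tau_*$, which diverges in the continuum limit. To capture it we need a better trial walk.

**5.** We first construct an approximate solution of (1). Fix $m\ge K\lambda$ and $L\ge1/m$, where $K$ is a large absolute constant. In this section and in the proof of (15), the implied constants do not depend on $K$. Let $C(x-y)$ be the kernel of $(-\Delta+m^2)^{-1}$, and put

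$$B(x)=C(x)^2,\qquad S=\sum_xC(x)^3 .$$

The kernel of $P_t=e^{t\Delta}$ obeys the standard bounds [18]

$$p_t\lesssim t^{-3/2}+L^{-3}\lesssim t^{-3/2}e^{m^2t/8},\qquad \sum_y|p_t(x,y)-p_t(z,y)|\lesssim\frac{|x-z|}{\sqrt t}.$$

The first gives $\|C\|_q\lesssim m^{1-3/q}$ for $q=1,2,\frac52$. By Young's inequality,

$$\|B\|_1,\quad \|C*C\|_\infty,\quad \sum_xC(x)(B*B)(x)\ \lesssim\ \frac1m . \tag{5}$$

Let $R=R_v=(-\Delta+m^2+v)^{-1}$, so that $0\le R(x,y)\le C(x-y)$. Define

$$U(x)=C(0)-R(x,x),\qquad \eta(x)=S-\sum_zR(x,z)^3,\qquad \mathcal Lf(x)=\sum_zR(x,z)^3[f(x)-f(z)].$$

The trial propagator $A$ is given by

$$A^{-1}=R^{-1}+\mathcal V,\qquad \mathcal V=-\lambda U+2g\lambda(\eta+\mathcal L).$$

It contains the tadpole and sunset diagrams in the potential $v$. We claim that, for all $v\ge0$,

$$\sum_y|(A-R)(x,y)|\lesssim\frac\lambda{m^3},\qquad |(A-R-\lambda RUR)(x,y)|\lesssim\frac{\lambda^2}m, \tag{6}$$

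$$0\le (RUR)(x,y)\lesssim1,\qquad (RUR)(x,x)\le(B*B*v)(x). \tag{7}$$

The last inequality follows at once from $U(x)=(CvR)(x,x)\le(B*v)(x)$.

For the others, kill the walk at rate $v$. Let $\zeta$ be the killing time, and let $P_t^v=e^{t(\Delta-v)}$ have kernel $p^v_t$. Put

$$\kappa_t(x)=\mathrm P_x(\zeta\le t),\qquad \omega(x)=\mathrm E_x\,\zeta^{-1/2}.$$

Then $\kappa_t\le\sqrt t\,\omega$ and $\int_0^\infty t^{-3/2}\kappa_t\,dt=2\omega$. The Markov property gives $P_t^v\kappa_s\le\kappa_{s+t}$ and $P^v_t\omega(x)=\mathrm E_x[(\zeta-t)^{-1/2};\zeta>t]$. Consequently

$$\int_0^sP_t^v\omega\,dt\le2\sqrt s,\qquad \int_0^\infty t^{-1/2}P_t^v\omega\,dt\le\pi,\qquad R\omega\lesssim\frac1m . \tag{8}$$

Splitting the time interval in half, we also find

$$(p_t-p^v_t)(x,z)\lesssim t^{-3/2}e^{m^2t/8}\,[\kappa_t(x)+\kappa_t(z)]. \tag{9}$$

In particular $0\le U\lesssim\omega$.

The tails $R_{>t}=\int_t^\infty e^{-m^2s}p_s^v\,ds$ and $C_{>t}=\int_t^\infty e^{-m^2s}p_s\,ds$ have entries $O(t^{-1/2})$, and

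$$R(x,z)^n=n\int_0^\infty dt\,e^{-m^2t}\,p^v_t(x,z)\,R_{>t}(x,z)^{n-1}. \tag{10}$$

For $n=2$, this and (8) give $(R\omega R)(x,x)\lesssim1$. By Cauchy–Schwarz the same bound holds off the diagonal, which completes (7).

For $n=3$, subtract (10) from its version at $v=0$. By (9), $\sum_zp^v_t(x,z)(C_{>t}-R_{>t})(x,z)\lesssim\int_t^\infty s^{-3/2}\kappa_{2s}(x)\,ds\lesssim\omega(x)$. Hence

$$0\le\eta\lesssim\int_0^\infty dt\,e^{-m^2t}\big[t^{-1}\kappa_t+t^{-1/2}\omega\big]\lesssim\frac\omega m .$$

Since $g\le m$, the diagonal part $q=-\lambda U+2g\lambda\eta$ of $\mathcal V$ obeys $|q|\lesssim\lambda\omega$.

We now prove the first bound in (6). Put $\rho=m+\omega$, let $|\varphi|\le\rho$, and set $f=R\varphi$. By (8), $\|f\|_\infty\lesssim1/m$. For $s\le m^{-2}$ write

$$f=e^{-m^2s}P_s^vf+\int_0^se^{-m^2t}P_t^v\varphi\,dt .$$

The integral is $O(\sqrt s)$ by (8), and $|P_sf-P_s^vf|\le\kappa_s\|f\|_\infty$. Therefore

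$$|f(x)-f(z)|\lesssim\sqrt s+\frac1m\Big[\kappa_s(x)+\kappa_s(z)+\frac{|x-z|}{\sqrt s}\Big].$$

For $t\le m^{-2}$ choose $s=\sqrt t/m\ge t$ and sum against $p_t^v(x,z)$. Using $\sum_zp_t(x,z)|x-z|\lesssim\sqrt t$, we obtain

$$\sum_zp^v_t(x,z)|f(x)-f(z)|\lesssim(m^2t)^{1/4}\,\frac{\rho(x)}{m^2}.$$

For $t>m^{-2}$ this bound is trivial. Equation (10) now gives $|\mathcal Lf|\lesssim\rho/m^2$, and so $|\mathcal VR\varphi|\lesssim(\lambda/m)\rho$. For large $K$ the series $A-R=R\sum_{n\ge1}(-\mathcal VR)^n$ converges. Applied to functions bounded by $1\le\rho/m$, it proves the first bound in (6).

For the second bound we use quadratic forms. The operators $\omega^{1/2}R\,\omega^{1/2}$ and $R\omega$ have the same spectral radius, so (8) implies $\omega\lesssim R^{-1}/m$. As $\mathcal L\ge0$, it follows that $0\le A\le2R$. From (10) and $P_t^v1\le1$,

$$0\le\mathcal L\lesssim\int_0^\infty\frac{dt}t\,e^{-m^2t}(1-P_t^v)=\log\frac{R^{-1}}{m^2}.$$

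The inequality $\log y\le4y^{1/4}$ gives $(R\mathcal LR)(x,x)\lesssim m^{-1/2}(R^{7/4})(x,x)\lesssim1/m$. The inequality $\log y\le y$ gives $\mathcal LR\mathcal L\lesssim\mathcal L/m^2$. Now write

$$A=R-R\mathcal VR+R\mathcal VA\mathcal VR .$$

The entries of $R\mathcal VR+\lambda RUR=2g\lambda R(\eta+\mathcal L)R$ are $O(g\lambda/m)$. The entries of the last term are bounded by a constant times

$$\sup_x\Big[\lambda^2(R\omega R\omega R)(x,x)+g^2\lambda^2(R\mathcal LR\mathcal LR)(x,x)\Big]\lesssim\frac{\lambda^2}m+\frac{g^2\lambda^2}{m^3}.$$

Here the first term was estimated by $\|R\omega\|_\infty\sup_y(R\omega R)(y,x)$. This proves (6). In particular, $|(A-R)(x,y)|\lesssim\lambda$.

**6.** We now compare $A$ with the exact propagator at the temperature

$$\tau_0=m^2-\lambda C(0)+2g\lambda S . \tag{11}$$

From here on, $G_v,\chi_v,u,F,z_v,\mathcal D$ and $\mathcal G$ refer to $\tau_0$. Put $\xi_x(v)=u_x(v)-R_v(x,x)$.

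We have $\partial A/\partial v_x=-A(\partial A^{-1}/\partial v_x)A$ and $\partial R(y,z)/\partial v_x=-R(y,x)R(x,z)$. With the choice (11), these give the exact identity $\mathcal DA=1+\mathcal EA$, where

$$\begin{aligned}\mathcal E(x,z)={}&\big[Ng\,\xi_x+2g(A-R)(x,x)\big]\delta_{xz}-2g\lambda\,(A-R)(x,z)\,R(x,z)^2\\&+12g^2\lambda\,R(x,z)\sum_yA(x,y)R(x,y)R(y,z)^2 .\end{aligned} \tag{12}$$

The divergent tadpole and sunset terms have cancelled. By (5)–(7), everything in (12) except $Ng\,\xi_x\delta_{xz}$ is bounded by a function $h(x-z)$ that is independent of $v$ and satisfies $\|h\|_1\lesssim g\lambda$. Equation (3) yields

$$A=G_v+\mathcal G[\mathcal EA]. \tag{13}$$

Introduce the finite quantities

$$b=\sup_{x,v}|\xi_x(v)|,\qquad d=\sup_{x,y,v}|(G_v-R_v)(x,y)|,\qquad \bar\chi=\sup_{x,v}\chi_v(x),$$

and put $\varepsilon=Ngb+\|h\|_1$. Suppose for the moment that $b\le m$, so that $\varepsilon\lesssim\lambda m$.

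By (6), $|A1|\le2/m^2$. Summing (13) over its second argument gives $|\chi_v-A1|\le2\varepsilon\bar\chi/m^2$, and hence $\bar\chi\le4/m^2$. Next insert $|A|\lesssim C+\lambda$ and $0\le G_v\le C+d$ into the last term of (13). With (5), this gives

$$|(G_v-A)(x,y)|\lesssim\varepsilon\Big(\frac1m+\frac d{m^2}\Big). \tag{14}$$

Thus $d\lesssim\lambda+\lambda d/m$. For large $K$ we conclude that $b\le d\lesssim\lambda$, and in particular $b\le m/2$.

At fixed $L$, the quantity $b$ is continuous in $m$, by the moment bound of Sec. 4. It tends to zero as $m\to\infty$, because $0\le u\le1/\tau_0$ for $\tau_0>0$. Since $b\le m$ implies $b\le m/2$, the supposition holds throughout the range $m\ge\max(K\lambda,1/L)$.

We now know that $\varepsilon\lesssim\lambda^2$. Equations (6), (7) and (14) then give, for all $v\ge0$,

$$|(G_v-R_v)(x,y)|\lesssim\lambda,\qquad |\chi_v-R_v1|\lesssim\frac\lambda{m^3},\qquad |\xi(v)|\lesssim\frac{\lambda^2}m+\lambda\,B*B*v . \tag{15}$$

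At $v=0$ we can do better. For an even kernel $k\ge0$ put $\|k\|'=\sum_xk(x)[C(x)+\lambda]$. By (5), $\|C\|'$ and $\|B*B\|'$ are $O(1/m)$. In $\mathcal G[k*v](0,0)$ the potential is $2g\ell_T$. Split the walk at the time at which this local time is recorded, and use (2) and (15). This gives

$$\mathcal G[k*v](0,0)\lesssim g\chi_0\|k\|' . \tag{16}$$

At $v=0$ we have $A1=m^{-2}$ exactly. Hence (13), (15) and (16) imply

$$\Big|\frac1{\chi_0}-m^2\Big|\lesssim g\lambda+\frac{\lambda^3}m . \tag{17}$$

As $L\to\infty$, $C(0)$ and $S$ converge locally uniformly in $m$. Their limits obey

$$0\le W-C(0)\lesssim m,\qquad W-C(0)=\frac m{4\pi}+O(m^2),\qquad S=\frac1{16\pi^2}\log\frac1m+O(1)\quad(m\le1). \tag{18}$$

The first two relations follow from $p_t(0,0)=(4\pi t)^{-3/2}(1+O(1/t))$ on $\mathbb Z^3$. For the third, recall that the massless propagator is $1/(4\pi|x|)+O(|x|^{-2})$ [18], and that it exceeds $C(x)$ by at most $W-C(0)$. The region $|x|>1/m$ contributes $O(m\|B\|_1)=O(1)$.

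In this limit, therefore,

$$\tau_0-\tau_*=m^2+\frac{\lambda m}{4\pi}-\frac{g\lambda}{8\pi^2}\log\frac m\lambda+O(g\lambda+\lambda m^2).$$

At $m=K\lambda$ the right-hand side is $O(\lambda^2)$. Choose $c_2$ large. For large $L$, any given $\tau\ge\tau_*+c_2\lambda^2$ then equals $\tau_0$ for some $m\ge K\lambda$ that stays bounded as $L\to\infty$. Inserting (17) proves (II).

**7.** We turn to the ordered side. Fix $N$, $g$ and $\tau=\tau_*-\theta$, and let $L$ be large. Quantities at this temperature carry a superscript $\tau$. We may assume $g\Phi_L^2\le\theta$, since otherwise the desired inequality already holds for this $L$. Choose

$$m^2=K^2(N^2\lambda^2+N\theta). \tag{19}$$

Then $\lambda^3/m\lesssim g\lambda$. By (18), the difference $\sigma=\tau_0-\tau$ is positive.

The first step is to remove $\sigma$ at the price of a random potential. Consider two $N$-component Gaussian fields $\phi$ and $\phi'$, with squared masses $1$ and $1+\sigma$. Evaluating the determinants gives, for $w\ge0$,

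$$\frac{\langle e^{-(w,\phi^2)/2}\rangle}{\langle e^{-(w,\phi'^2)/2}\rangle}=\exp\Big\{-\frac N2\sum_x\int_0^\infty\frac{dT}T\,e^{-T}(1-e^{-\sigma T})\,\mathrm E_x\big[1-e^{-(w,\ell_T)};X_T=x\big]\Big\}.$$

The right-hand side is the Laplace transform of the total local time $\ell^*\ge0$ of a translation-invariant Poisson ensemble of loops. Thus $\phi^2$ has the law of $\phi'^2+2\ell^*$, with independent summands.

Reweight both sides by $\exp\{-\sum_x[\frac12(\tau-1)s_x+\frac14gs_x^2]\}$, where $s=\phi^2$ or $s=\phi'^2+2\ell^*$. On the left we obtain the model at $\tau$. On the right, given $\ell^*$, the field $\phi'$ is governed by the model at $\tau_0$ in the potential $v=2g\ell^*\ge0$. Let $\nu$ be the reweighted law of $v$, and put $\bar v=\mathrm E_\nu v_x$. Then

$$z^\tau(\ell_T)=e^{\sigma T}\,\mathrm E_\nu z_v(\ell_T),\qquad g\langle\phi_x^2\rangle^\tau=\bar v+Ng\,\mathrm E_\nu u_x(v). \tag{20}$$

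We need no information on $\nu$ beyond its translation invariance and its mean. By (15), $u(v)\ge C(0)-B*v-O(\lambda)$. Together with (4), (18) and (20), this gives $\bar v\le\theta+O(\lambda m+\lambda\bar v/m)$. Hence

$$\bar v\lesssim\theta+\lambda m,\qquad \frac{\lambda^2\bar v}{m^2}\lesssim g\lambda . \tag{21}$$

The second step is to build the trial walk. A *segment* is a path whose duration and shape have the probability law $\chi_0^{-1}z_0(\ell_T)\,dT\,d\mathrm P_0$. Join $n=L$ independent segments end to end, independently of $v$. Denote their local times by $\ell_1,\dots,\ell_n$, and the expectation over the segments and $v$ by $\mathbb E$. We record four properties, all obtained by splitting paths with (2).

First, the displacement of a segment has law $G_0/\chi_0$. Its mean local time at position $y$ relative to its starting point is at most $(\bar\chi/\chi_0)G_0(0,y)$. By time reversal, the same holds relative to its endpoint. By (15) and (17), $\bar\chi/\chi_0=1+O(\lambda/m)$.

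Second, the mean duration of a segment is

$$\bar T=\chi_0^{-1}\,\mathcal G[\chi_v](0,0)=\chi_0\,[1+O(\lambda/m)]. \tag{22}$$

The upper bound is $\bar T\le\bar\chi$. The lower bound follows from (15), (16) and $R_v1\ge m^{-2}(1-C*v)$.

Third, splitting at two times gives

$$\mathbb E(\ell_i,k*\ell_i)\lesssim\chi_0\|k\|' . \tag{23}$$

Fourth, the first property and a Fourier transformation give

$$\sum_{j<i}\mathbb E(\ell_i,k*\ell_j)\le\Big(\frac{\bar\chi}{\chi_0}\Big)^2\frac{\|k\|_1}{L^3}\sum_p\sum_{r=0}^{n-1}\hat G_0(p)^2\Big(\frac{\hat G_0(p)}{\chi_0}\Big)^r .$$

The mode $p=0$ contributes $O(n\chi_0^2/L^3)\|k\|_1$, which vanishes as $L\to\infty$. For $p\neq0$, the bound (4) shows that the sum over $r$ is at most $\chi_0[1/\hat p^2-1/(\hat p^2+1/\chi_0)]$. With (17) and (18),

$$\sum_{j<i}\mathbb E(\ell_i,k*\ell_j)\le\|k\|_1\,\chi_0\,[W-C(0)+O(\lambda)]. \tag{24}$$

The third step is Jensen's inequality. In $\chi^\tau_L=\int dT\,\mathrm E_0z^\tau(\ell_T)$ insert

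$$1\ge\frac{(T/\chi_0)^{n-1}}{(n-1)!}\,e^{-T/\chi_0},$$

and read $T^{n-1}dT/(n-1)!$ as an integration over $n$ durations with sum $T$. By (20),

$$\chi_L^\tau\ge\chi_0\,\mathbb E\exp\big\{(\sigma-1/\chi_0)T-\mathcal I\big\},\qquad \mathcal I=-\log z_v\Big(\sum_i\ell_i\Big)+\sum_i\log z_0(\ell_i). \tag{25}$$

By (2), with $v^{(i)}=2g\sum_{j<i}\ell_j$ and $w=2sg\ell_i$,

$$\mathcal I=\sum_i\int_0^1ds\,\big(\ell_i,\;F(v+v^{(i)}+w)-F(w)\big).$$

The diagonal of $R$ decreases with the potential, so we may drop $v^{(i)}$ from it. Using (15) and (19), we find

$$F(v+v^{(i)}+w)-F(w)\le F(v)-F(0)+v^{(i)}+NgM+O\big(g\lambda+\lambda^2B*B*(v+v^{(i)}+w)\big), \tag{26}$$

where

$$\begin{aligned}M_x&=(R_{v+w}-R_v-R_w+R_0)(x,x)\\&=\int_0^\infty dT\,e^{-m^2T}\,\mathrm E_x\big[(1-e^{-(v,\ell_T)})(1-e^{-(w,\ell_T)});X_T=x\big].\end{aligned}$$

The inequality $1-e^{-y}\le y$ and (5) give

$$\mathrm E_\nu M_x\le2\bar v\sum_yw_y\,C(x-y)\,(C*C)(x-y)\lesssim\frac{\bar v}m\,(C*w)(x).$$

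Now pair (26) with $\ell_i$ and average, first over $v$ and then over the segments.

- By (15) and (20), $F(v)-F(0)$ contributes $\bar T\,[g\langle\phi_x^2\rangle^\tau-NgC(0)+O(g\lambda)]$.
- By (24), the two terms containing $v^{(i)}$ contribute at most $2g\chi_0[W-C(0)+O(\lambda)]$. Here we used $\lambda^2\|B*B\|_1\lesssim\lambda^2/m^2$ and $W-C(0)\lesssim m$.
- By (21) and (23), the remaining terms contribute $\chi_0\,O(g\lambda+\lambda^2\bar v/m^2+g\lambda\bar v/m^2+g\lambda^2/m)=\chi_0\,O(g\lambda)$.

With (22), these add up to

$$\mathbb E\,\mathcal I\le n\bar T\,\big[g\langle\phi_x^2\rangle^\tau+2gW-\lambda C(0)+O(g\lambda)\big].$$

By (11) and (17), $\sigma-1/\chi_0=-\tau-\lambda C(0)+2g\lambda S+O(g\lambda)$. Jensen's inequality in (25) therefore gives

$$\log\frac{\chi_L^\tau}{\chi_0}\ge n\bar T\,\big[-\tau-g\langle\phi_x^2\rangle^\tau-2gW+2g\lambda S-O(g\lambda)\big].$$

The left-hand side is at most $3\log L$ plus a term independent of $L$, because $\chi_L^\tau=L^3\Phi_L^2/N$ and $g\Phi_L^2\le\theta$. Since $n=L$, the bracket is at most $o(1)$. Inserting (4), we obtain

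$$g\Phi^2\ge-\tau-\lambda W+2g\lambda S-O(g\lambda).$$

By (18), $S\ge(16\pi^2)^{-1}\log(1/m)-O(1)$; for $m\ge1$ this holds trivially. With the choice (19), we arrive at (I).

The criterion follows from (I) and (II). Let $\tau_c^-$ be the largest temperature below which $\Phi^2>0$ throughout. Let $\tau_c^+$ be the smallest temperature above which the susceptibility is bounded throughout. Since $\log(N^2+N\theta/\lambda^2)\le2\log N+\theta/(N\lambda^2)$, we have

$$\boxed{\;-\frac{(N+2)g^2}{8\pi^2}\,(\log N+c_3)\ \le\ \tau_c^--\tau_*\ \le\ \tau_c^+-\tau_*\ \le\ c_2(N+2)^2g^2\;} \tag{27}$$

for all $N\ge1$ and $0<(N+2)g\le1$.

**8.** What remains of the criterion of Ref. [2]? If $\tau$ is measured from the bare mean-field temperature, (27) shows that the displacement of the transition is $-(N+2)Wg$ at weak coupling. This is of first order in $g$, so a formula of order $g^2$ can only refer to a renormalized reference temperature. That temperature can be read off from the disordered phase. In the range $\lambda\ll\mu\ll\sqrt\lambda$, statement (II) determines $\tau_*$ from the susceptibility to within $O(Ng^2)+o(N^2g^2)$.

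With this reference, set $\theta=|\tau_K|=\frac12W^2N^2g^2$ in (I). The result is

$$\Phi^2\ge\frac\theta g\Big[1-O\Big(\frac{\log(N+1)}N\Big)\Big].$$

For large $N$, then, directional fluctuations do not destroy the order at $T_K$.

Kleinert's scale does appear above the transition. By (II), the relative correction to the Curie–Weiss law $\mu^2=\tau-\tau_*$ begins with $\lambda/4\pi\mu$. It reaches a fixed small fraction at $\tau-\tau_*\asymp(N+2)^2g^2$. The factor $N^2$ thus measures the range of non-mean-field behavior in the disordered phase.

These conclusions do not depend on the cutoff. A lattice spacing $a$ is restored by replacing $g,\theta,\Phi^2,\mu$ with $ag,a^2\theta,a\Phi^2,a\mu$. This leaves (I) and (27) unchanged, and multiplies the last error term of (II) by $a$.

Some questions are left open. The calculations of [5] suggest that both edges of (27) should be $O(Ng^2)$. We reach this order on the lower edge only up to the factor $\log N$, and our upper edge is $O(N^2g^2)$. We have not shown that $\tau_c^-=\tau_c^+$. We have also not evaluated the constants $c_i$, so we make no numerical prediction for helium or for superconductors, where $N=2$.
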